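\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{question}[counter]{Question}

\newcommand{\id}{\mathsf{id}}
\newcommand{\eval}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
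\DeclareMathOperator{\Nat}{Nat}

\title[Existence and uniqueness of categorical integrals]
{A short proof of the existence and uniqueness of integrals for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Shimizu proved that the cointegrals, the left integrals and the right integrals of a finite tensor category form one-dimensional spaces, and that a non-zero cointegral pairs non-trivially with a non-zero integral. We give a short proof of this theorem, including the construction of the modular object that appears in its statement. The cointegral is obtained as the universal element of a representable functor, and its universal property shows directly that it defines a perfect pairing. We use neither the distinguished invertible object nor the fundamental theorem for Hopf modules. A direct proof of the Maschke theorem is also given.
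\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra with counit $\varepsilon$. Larson and Sweedler \cite{LS} showed that $H$ carries a non-zero invariant functional $\lambda$ and that the bilinear form $(a,b) \mapsto \lambda(ab)$ is non-degenerate. This fact accounts for the integrals of $H$: an element $\Lambda$ is a right integral exactly when $\lambda(\Lambda\,\cdot\,{-})$ is a multiple of $\varepsilon$. Hence right integrals form a line, on which $\lambda$ does not vanish.

Shimizu extended this theory to an arbitrary finite tensor category $\cC$ in \cite{Sh-int}, after treating the unimodular case in \cite{Sh-char}. Let $\sR$ be a right adjoint of the forgetful functor $\sU: \ZC \to \cC$ from the Drinfeld center. There is a unique simple object $\alpha \in \cC$, the \emph{modular object}, for which a non-zero morphism $\sR(\alpha) \to \one$ exists. The morphisms $\sR(\alpha) \to \one$ are the \emph{cointegrals} of $\cC$. The \emph{left} and \emph{right integrals} are the morphisms $\one \to \sU\sR(\alpha)$ that are invariant under the left and the right action of the algebra $\sU\sR(\one)$. The main theorem \cite[Theorem 4.8]{Sh-int} says that these three spaces have dimension one, and that a non-zero cointegral takes the value $1$ on exactly one left integral and exactly one right integral. The corresponding result on monadic cointegrals in \cite{BGR} is deduced from it.

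The proof in \cite{Sh-int} rests on two structure theorems. The first says that the left and the right adjoint of $\sU$ differ by the distinguished invertible object of \cite{ENO}. It is proved in \cite{Sh-uni} by realizing $\ZC$ as a category of bimodules in the Deligne product $\cC \boxtimes \cC^{\mathrm{rev}}$. The second is an equivalence between $\cC$ and the category of $\sR(\one)$-modules in $\ZC$, a form of the fundamental theorem for Hopf modules. Hopf modules also underlie the integral theory of Hopf monads in \cite{BV-monad}. This suggests the following question:

\begin{question}
  Can the existence and the uniqueness of integrals be obtained directly from the adjunction $\sU \dashv \sR$?
\end{question}

We show that they can. An elementary argument on bimodules over a finite-dimensional algebra shows that $\sR$ is exact and faithful. The functor $\Hom_{\ZC}(\sR(-), \one)$ is therefore represented by some object $\alpha$, with a universal element $\lambda_0: \sR(\alpha) \to \one$. One chain of four bijections then shows that multiplication followed by $\lambda_0$ is a perfect pairing. The invertibility of $\alpha$ and the main theorem are read off from this pairing.

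The ingredients have precedents. Representing $\Hom(\sR(-), \one)$ and combining this with the projection formula is the formal mechanism of Grothendieck duality; see Fausk, Hu and May \cite{FHM} and Balmer, Dell'Ambrogio and Sanders \cite{BDS}. In the triangulated setting, \cite{BDS} also derives the invertibility of the dualizing object from the faithfulness of the right adjoint. For tensor functors, the closest work is Shimizu's theory of the relative modular object \cite{Sh-rel}; see also \cite{Balan,JY}. That theory compares the left and the right adjoint of a tensor functor, under a hypothesis amounting here to the exactness of $\sR$. Our contribution is to bypass this comparison and work throughout with the pairing defined by the cointegral. No left adjoint of $\sU$, module category, Deligne product or Frobenius--Perron dimension appears. We prove all the lemmas, quoting only textbook facts and the description of $\ZC$ by comodules that is needed to state the theorem.

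\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes the notation and lists the facts that we quote. In Section~\ref{sec:adjoint}, we prove that $\sR$ is exact and faithful (Corollary~\ref{cor:exact}) and satisfies the projection formula (Lemma~\ref{lem:proj}). In Section~\ref{sec:integrals}, we construct the pairing (Lemma~\ref{lem:pairing}) and the modular object (Lemma~\ref{lem:modular}), and prove the main theorem (Theorem~\ref{thm:main}). The last subsection, which is not needed for the main theorem, treats the Maschke theorem. Numbered references to \cite{Sh-int} follow its arXiv version of February 2017.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Perfect pairings}

Our conventions are those of \cite{EGNO}, and monoidal categories are taken to be strict. In a rigid monoidal category, the left dual $X^*$ of $X$ comes with morphisms $\eval_X: X^* \otimes X \to \one$ and $\coev_X: \one \to X \otimes X^*$. We take $\one^* = \one$. There are bijections
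\begin{align}
  \label{eq:dual-1}
  \Hom(T, Y \otimes X^*) & \cong \Hom(T \otimes X, Y),
  & f & \mapsto (\id_Y \otimes \eval_X) \circ (f \otimes \id_X), \\
  \label{eq:dual-2}
  \Hom(T, X \otimes Y) & \cong \Hom(X^* \otimes T, Y),
  & f & \mapsto (\eval_X \otimes \id_Y) \circ (\id_{X^*} \otimes f).
\end{align}

\begin{definition}
  A morphism $e: M \otimes N \to \one$ is a \emph{perfect pairing} if it is the evaluation of a duality, that is, if $e$ and some $d: \one \to N \otimes M$ satisfy the two zig-zag equations.
\end{definition}

This notion is unchanged when the tensor product is reversed, and it is preserved by strict monoidal functors. By the uniqueness of duals, $e$ is perfect if and only if the morphism $M \to N^*$ corresponding to $e$ under \eqref{eq:dual-1} is invertible. By the Yoneda lemma, this holds if and only if the map
\begin{equation}
  \label{eq:perfect}
  \Hom(T, M) \to \Hom(T \otimes N, \one), \quad g \mapsto e \circ (g \otimes \id_N)
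\end{equation}
is bijective for every $T$. In particular, if $e$ and $e \circ (g \otimes \id_N)$ are both perfect, then $g$ is invertible.

\subsection{Finite tensor categories}

Let $k$ be an algebraically closed field, and let $\cC$ be a finite tensor category over $k$. Thus $\cC$ is a rigid monoidal category with bilinear tensor product and simple unit object, and it is $k$-linearly equivalent to the category of finite-dimensional left modules over a finite-dimensional algebra $B$. We fix such an equivalence and omit it from the notation. An unadorned $\otimes$ is never a tensor product over $k$ or $B$. All modules and bimodules are finite-dimensional, and $\Hom_{B|B}$ denotes the space of $B$-bimodule maps.

Tensoring with a non-zero object of $\cC$, on either side, is exact and faithful. If $P$ is projective, then so is $P \otimes X$, by \eqref{eq:dual-1}. We use the Eilenberg--Watts theorem in the following two forms:
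\begin{itemize}
\item[(E1)] A right exact $k$-linear functor $F: \cC \to \cC$ is isomorphic to $F(B) \otimes_B (-)$, where $F(B)$ is a $B$-bimodule by functoriality. For two such functors, $\Nat(F, F') \cong \Hom_{B|B}(F(B), F'(B))$.
\item[(E2)] A left exact $k$-linear functor from $\cC^{\mathrm{op}}$ to finite-dimensional vector spaces is representable.
\end{itemize}

\subsection{The central Hopf comonad}
\label{subsec:comonad}

The Drinfeld center $\ZC$ is an abelian rigid monoidal category, and the forgetful functor $\sU: \ZC \to \cC$ is strict monoidal, exact and faithful. For $V \in \cC$, the functor $T \mapsto \Nat(T \otimes (-), (-) \otimes V)$ is representable by (E1) and (E2). Hence there are an object $\sZ(V)$, namely the end $\int_{X} X \otimes V \otimes X^*$, and a bijection
\begin{equation}
  \label{eq:Z}
  \Hom_{\cC}(T, \sZ(V)) \cong \Nat(T \otimes (-), (-) \otimes V),
  \quad t \mapsto \widetilde{t},
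\end{equation}
natural in $T$ and $V$. The morphisms $\varepsilon_V: \sZ(V) \to V$, $\su: \one \to \sZ(\one)$ and $\sm_{V,W}: \sZ(V) \otimes \sZ(W) \to \sZ(V \otimes W)$ are defined by
\begin{equation}
  \label{eq:structure}
  \varepsilon_V \circ s = \widetilde{s}_{\one}, \quad
  \widetilde{\su}_X = \id_X, \quad
  \big(\sm_{V,W} \circ (s \otimes t)\big)^{\sim}_X
  = (\widetilde{s}_X \otimes \id_W) \circ (\id_S \otimes \widetilde{t}_X)
\end{equation}
for $s: S \to \sZ(V)$ and $t: T \to \sZ(W)$.

With a comultiplication $\delta_V: \sZ(V) \to \sZ^2(V)$, whose formula we do not need, these morphisms make $\sZ$ a monoidal comonad. Its category of comodules is isomorphic to $\ZC$ as a monoidal category over $\cC$. This is the dual form of results of Day and Street \cite{DS} and of Brugui\`eres and Virelizier \cite{BV-double}, and it is the setting of \cite{Sh-int}. We use it as follows:
\begin{itemize}
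\item[(Z1)] The functor $\sR(V) = (\sZ(V), \delta_V)$ is right adjoint to $\sU$. The \emph{adjunct} of $g: \bX \to \sR(V)$ is $\bar{g} = \varepsilon_V \circ \sU(g)$.
\item[(Z2)] The morphisms $\sm_{V,W}$ and $\su$ lie in $\ZC$ and make $\sR$ a lax monoidal functor. Their adjuncts are $\varepsilon_V \otimes \varepsilon_W$ and $\id_{\one}$, respectively.
\item[(Z3)] The unit object of $\ZC$ is the comodule $(\one, \su)$. Hence $\lambda: \sZ(V) \to \one$ is a morphism $\sR(V) \to \one$ in $\ZC$ if and only if $\sZ(\lambda) \circ \delta_V = \su \circ \lambda$.
\end{itemize}
The \emph{adjoint algebra} is $\sA = \sZ(\one)$, with multiplication $\sm_{\one,\one}$ and unit $\su$. We write $\varepsilon = \varepsilon_{\one}$. By (Z2), we have $\varepsilon \circ \sm_{\one,\one} = \varepsilon \otimes \varepsilon$ and $\varepsilon \circ \su = \id_{\one}$.

\section{Two properties of the right adjoint}
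\label{sec:adjoint}

\subsection{Exactness and faithfulness}

Let $G$ be the $B$-bimodule that corresponds by (E1) to the functor $X \mapsto B \otimes X$, so that $G \otimes_B X \cong B \otimes X$. The projectivity of $G$ also appears in \cite[Corollary 2.6]{Sh-int}. The direct argument below follows a known criterion for projective bimodules, {\it cf.}\ Auslander and Reiten \cite{AR}.

\begin{lemma}
  \label{lem:generator}
  $G$ is a projective generator of the category of $B$-bimodules.
\end{lemma}
\begin{proof}
  Since $k$ is algebraically closed, every simple bimodule has the form $S = \Hom_k(X, Y)$ for simple left modules $X$ and $Y$. For such $S$, there is an isomorphism
  \begin{equation}
    \label{eq:tensor-hom}
    \Hom_{B|B}(K, S) \cong \Hom_{\cC}(K \otimes_B X, Y)
  \end{equation}
  natural in the bimodule $K$. Choose an exact sequence $0 \to K \to Q \to G \to 0$ with $Q$ a free bimodule. The functor $G \otimes_B (-)$ is exact, so $\mathrm{Tor}_1^B(G, X) = 0$ and
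  \begin{equation*}
    0 \to K \otimes_B X \to Q \otimes_B X \to B \otimes X \to 0
  \end{equation*}
  is exact. This sequence splits because $B \otimes X$ is projective. By \eqref{eq:tensor-hom}, every bimodule map $K \to S$ therefore extends to $Q$. Thus $\Ext^1_{B|B}(G, S) = 0$ for all simple $S$, and $G$ is projective. It is a generator because
  \begin{equation*}
    \Hom_{B|B}(G, S) \cong \Hom_{\cC}(B \otimes X, Y) \cong \Hom_{\cC}(B, Y \otimes X^*) \ne 0. \qedhere
  \end{equation*}
\end{proof}

This gives the following known fact ({\it cf.}\ \cite{Sh-uni}).

\begin{corollary}
  \label{cor:exact}
  $\sR$ is exact and faithful. In particular, it reflects isomorphisms.
\end{corollary}
\begin{proof}
  The bimodule corresponding to the functor $(-) \otimes V$ is $B \otimes V$. By \eqref{eq:Z} and (E1), the vector space underlying $\sU\sR(V)$ is
  \begin{equation*}
    \Hom_{\cC}(B, \sZ(V)) \cong \Hom_{B|B}(G, B \otimes V),
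  \end{equation*}
  naturally in $V$. The right-hand side is exact and faithful in $V$ by Lemma~\ref{lem:generator}. Since $\sU$ is exact and faithful, so is $\sR$.
\end{proof}

\subsection{The projection formula}

The next lemma is standard for monoidal adjunctions between rigid categories; see \cite{BLV}.

\begin{lemma}
  \label{lem:proj}
  For $\bX \in \ZC$ and $V \in \cC$, the morphism
  \begin{equation*}
    p: \bX \otimes \sR(V) \to \sR(\sU(\bX) \otimes V)
  \end{equation*}
  with adjunct $\id_{\sU(\bX)} \otimes \varepsilon_V$ is invertible.
\end{lemma}
\begin{proof}
  The object $\sU(\bX^*)$ is a left dual of $\sU(\bX)$. Hence, for $\bY \in \ZC$, (Z1) and \eqref{eq:dual-2} give bijections
  \begin{align*}
    \Hom_{\ZC}(\bY, \bX \otimes \sR(V))
    & \cong \Hom_{\ZC}(\bX^* \otimes \bY, \sR(V)) \\
    & \cong \Hom_{\cC}(\sU(\bX^*) \otimes \sU(\bY), V) \\
    & \cong \Hom_{\cC}(\sU(\bY), \sU(\bX) \otimes V).
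  \end{align*}
  Their composite sends $h$ to $(\id \otimes \varepsilon_V) \circ \sU(h)$, which is the adjunct of $p \circ h$. So $h \mapsto p \circ h$ is bijective for every $\bY$, and $p$ is invertible.
\end{proof}

\section{Integrals and the universal cointegral}
\label{sec:integrals}

\subsection{The pairing}

By Corollary~\ref{cor:exact}, the contravariant functor $V \mapsto \Hom_{\ZC}(\sR(V), \one)$ is left exact. By (E2), there are an object $\alpha \in \cC$ and a morphism $\lambda_0: \sR(\alpha) \to \one$ in $\ZC$ such that the map
\begin{equation}
  \label{eq:universal}
  \Hom_{\cC}(V, \alpha) \to \Hom_{\ZC}(\sR(V), \one),
  \quad f \mapsto \lambda_0 \circ \sR(f)
\end{equation}
is bijective for every $V \in \cC$. We fix this pair $(\alpha, \lambda_0)$. The following lemma is the key step.

\begin{lemma}
  \label{lem:pairing}
  For every $V \in \cC$, the morphism
  \begin{equation*}
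    e_V = \lambda_0 \circ \sR(\id_{\alpha} \otimes \eval_V) \circ \sm_{\alpha \otimes V^*, V}:
    \sR(\alpha \otimes V^*) \otimes \sR(V) \to \one
  \end{equation*}
  is a perfect pairing in $\ZC$. So are $\lambda_0 \circ \sm_{\alpha, \one}$ and $\lambda_0 \circ \sm_{\one, \alpha}$.
\end{lemma}
\begin{proof}
  For $\bX \in \ZC$, we have bijections
  \begin{align*}
    \Hom_{\ZC}(\bX, \sR(\alpha \otimes V^*))
    & \cong \Hom_{\cC}(\sU(\bX), \alpha \otimes V^*) && \text{by (Z1)} \\
    & \cong \Hom_{\cC}(\sU(\bX) \otimes V, \alpha) && \text{by \eqref{eq:dual-1}} \\
    & \cong \Hom_{\ZC}(\sR(\sU(\bX) \otimes V), \one) && \text{by \eqref{eq:universal}} \\
    & \cong \Hom_{\ZC}(\bX \otimes \sR(V), \one) && \text{by Lemma~\ref{lem:proj}.}
  \end{align*}
  Their composite sends $g$ to $\lambda_0 \circ \sR(\id_{\alpha} \otimes \eval_V) \circ \sR(\bar{g} \otimes \id_V) \circ p$. Now
  \begin{equation*}
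    \sR(\bar{g} \otimes \id_V) \circ p = \sm_{\alpha \otimes V^*, V} \circ (g \otimes \id_{\sR(V)}),
  \end{equation*}
  because both sides have the adjunct $\bar{g} \otimes \varepsilon_V$. The composite is therefore $g \mapsto e_V \circ (g \otimes \id)$, and $e_V$ is perfect by the criterion \eqref{eq:perfect}.

  The case $V = \one$ gives $\lambda_0 \circ \sm_{\alpha, \one}$. This argument, including Lemma~\ref{lem:proj}, uses only rigidity, (Z1), (Z2) and \eqref{eq:universal}. All of these remain true, with the same $\alpha$ and $\lambda_0$, if the tensor products of both $\cC$ and $\ZC$ are reversed. Hence $\lambda_0 \circ \sm_{\one, \alpha}$ is perfect too.
\end{proof}

\subsection{The modular object}

We can now recover \cite[Lemma 4.1]{Sh-int}.

\begin{lemma}
  \label{lem:modular}
  The object $\alpha$ is invertible. Up to isomorphism, it is the only simple object $V \in \cC$ with $\Hom_{\ZC}(\sR(V), \one) \ne 0$.
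\end{lemma}
\begin{proof}
  The naturality of $\sm$ and the zig-zag equation give
  \begin{equation*}
    e_{\alpha} \circ (\sR(\coev_{\alpha}) \otimes \id_{\sR(\alpha)}) = \lambda_0 \circ \sm_{\one, \alpha}.
  \end{equation*}
  Both $e_{\alpha}$ and the right-hand side are perfect by Lemma~\ref{lem:pairing}, so $\sR(\coev_{\alpha})$ is invertible. By Corollary~\ref{cor:exact}, $\coev_{\alpha}: \one \to \alpha \otimes \alpha^*$ is invertible. In particular, $\alpha \ne 0$. The zig-zag equation now shows that $\id_{\alpha} \otimes \eval_{\alpha}$ is invertible, and hence so is $\eval_{\alpha}$. Thus $\alpha$ is an invertible object. It is simple, being the image of $\one$ under the equivalence $\alpha \otimes (-)$. The last assertion follows from \eqref{eq:universal} and Schur's lemma.
\end{proof}

Thus $\alpha$ is the \emph{modular object} of $\cC$ in the sense of \cite[Definition 4.2]{Sh-int}.

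\begin{definition}[{\cite[Definition 4.3]{Sh-int}}]
  A morphism $\lambda: \sZ(\alpha) \to \one$ in $\cC$ is a \emph{cointegral} if $\sZ(\lambda) \circ \delta_{\alpha} = \su \circ \lambda$. A morphism $\Lambda: \one \to \sZ(\alpha)$ in $\cC$ is a \emph{left integral}, respectively a \emph{right integral}, if
  \begin{equation*}
    \sm_{\one, \alpha} \circ (\id_{\sA} \otimes \Lambda) = \varepsilon \otimes \Lambda,
    \quad \text{respectively} \quad
    \sm_{\alpha, \one} \circ (\Lambda \otimes \id_{\sA}) = \Lambda \otimes \varepsilon.
  \end{equation*}
  We write $\mathbf{I}^c$, $\mathbf{I}^{\ell}$ and $\mathbf{I}^r$ for the three resulting vector spaces.
\end{definition}

\subsection{Existence and uniqueness}

The main theorem now follows as it does for a Hopf algebra.

\begin{theorem}[{\cite[Theorem 4.8]{Sh-int}}]
  \label{thm:main}
  For every finite tensor category $\cC$, the spaces $\mathbf{I}^c$, $\mathbf{I}^{\ell}$ and $\mathbf{I}^r$ are one-dimensional. If $\lambda$ is a non-zero cointegral, then there are exactly one $\Lambda^{\ell} \in \mathbf{I}^{\ell}$ and exactly one $\Lambda^r \in \mathbf{I}^r$ with
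  \begin{equation*}
    \lambda \circ \Lambda^{\ell} = \id_{\one} = \lambda \circ \Lambda^r.
  \end{equation*}
\end{theorem}
\begin{proof}
  By (Z3), \eqref{eq:universal} and Lemma~\ref{lem:modular}, we have
  \begin{equation*}
    \mathbf{I}^c = \Hom_{\ZC}(\sR(\alpha), \one) \cong \End_{\cC}(\alpha) \cong k.
  \end{equation*}
  A non-zero cointegral $\lambda$ is thus a non-zero multiple of $\lambda_0$. Applying $\sU$ to Lemma~\ref{lem:pairing}, we see that $\lambda \circ \sm_{\alpha, \one}$ is a perfect pairing in $\cC$. Hence the map
  \begin{equation*}
    \Hom_{\cC}(T, \sZ(\alpha)) \to \Hom_{\cC}(T \otimes \sA, \one),
    \quad t \mapsto t^{\sharp} := \lambda \circ \sm_{\alpha, \one} \circ (t \otimes \id_{\sA})
  \end{equation*}
  is bijective for every $T \in \cC$.

  Let $\Lambda: \one \to \sZ(\alpha)$ be any morphism, and put $f = \Lambda^{\sharp}: \sA \to \one$. The unit and associativity axioms for $\sm$ give
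  \begin{equation*}
    \lambda \circ \Lambda = f \circ \su, \qquad
    \big(\sm_{\alpha, \one} \circ (\Lambda \otimes \id_{\sA})\big)^{\sharp} = f \circ \sm_{\one, \one}, \qquad
    (\Lambda \otimes \varepsilon)^{\sharp} = \varepsilon \otimes f.
  \end{equation*}
  So $\Lambda$ is a right integral if and only if $f \circ \sm_{\one, \one} = \varepsilon \otimes f$. Every multiple of $\varepsilon$ satisfies this equation. Conversely, composing the equation with $\id_{\sA} \otimes \su$ gives $f = (f \circ \su) \circ \varepsilon$, which is a multiple of $\varepsilon$. Therefore $\Lambda \mapsto \Lambda^{\sharp}$ maps $\mathbf{I}^r$ isomorphically onto $k \varepsilon$. Since $\varepsilon \circ \su = \id_{\one}$, the map
  \begin{equation*}
    \mathbf{I}^r \to \End_{\cC}(\one) \cong k, \quad \Lambda \mapsto \lambda \circ \Lambda = \Lambda^{\sharp} \circ \su
  \end{equation*}
  is bijective. This proves both claims on right integrals. The same argument with the tensor product reversed, using the perfect pairing $\lambda \circ \sm_{\one, \alpha}$, proves the claims on left integrals.
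\end{proof}

\subsection{Maschke theorem}

In \cite{Sh-int}, the Maschke theorem is reduced to the unimodular case of \cite{Sh-char} by means of the unimodularity of fusion categories \cite{ENO}. Lemma~\ref{lem:generator} allows a direct proof.

\begin{theorem}[{\cite[Theorem 4.12]{Sh-int}}]
  Let $\Lambda$ be a non-zero element of $\mathbf{I}^{\ell}$ or of $\mathbf{I}^r$. Then $\cC$ is semisimple if and only if $\varepsilon_{\alpha} \circ \Lambda \ne 0$.
\end{theorem}
\begin{proof}
  By \eqref{eq:structure}, we have $\varepsilon_{\alpha} \circ \Lambda = \widetilde{\Lambda}_{\one}$. By \eqref{eq:Z}, a natural transformation $\theta_X: T \otimes X \to X$ comes from a morphism $T \to \sA$. Composing the defining equation of $\Lambda$ with this morphism and using \eqref{eq:structure}, we get
  \begin{equation}
    \label{eq:maschke}
    \widetilde{\Lambda}_X \circ (\theta_{\one} \otimes \id_X) =
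    \begin{cases}
      (\theta_X \otimes \id_{\alpha}) \circ (\id_T \otimes \widetilde{\Lambda}_X) & \text{if $\Lambda \in \mathbf{I}^{\ell}$}, \\
      \widetilde{\Lambda}_X \circ \theta_X & \text{if $\Lambda \in \mathbf{I}^r$}.
    \end{cases}
  \end{equation}

  Suppose that $\cC$ is semisimple. Take $T = \one$, and let $\theta_X$ be the projection onto the $\one$-isotypic component of $X$. Then \eqref{eq:maschke} shows that $\widetilde{\Lambda}_X = 0$ for every simple $X \not\cong \one$. Since $\widetilde{\Lambda} \ne 0$, we must have $\widetilde{\Lambda}_{\one} \ne 0$.

  Conversely, suppose that $\widetilde{\Lambda}_{\one} \ne 0$. Then $\widetilde{\Lambda}_{\one}: \one \to \alpha$ is an isomorphism, and we use it to identify $\alpha$ with $\one$. Now $\widetilde{\Lambda}$ is a natural endomorphism of the identity functor, so it is the action of a central element $z \in B$. We have $1 - z \in J$, where $J \subset B$ is the annihilator of the module $\one$. A bimodule map $\phi: G \to J \subset B$ corresponds by (E1) to a natural transformation $\theta_X: B \otimes X \to X$ with $\theta_{\one} = 0$. In either case, \eqref{eq:maschke} for $X = B$ gives $z \phi(G) = 0$. As $G$ is a generator, $zJ = 0$. Hence $b + J \mapsto bz$ is a $B$-linear section of $B \to B/J$. The module $B/J$ is a direct sum of copies of $\one$, so $\one$ is projective. Then every object $X = \one \otimes X$ is projective, and $\cC$ is semisimple.
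\end{proof}

\begin{thebibliography}{EGNO15}

\bibitem[AR91]{AR}
M.~Auslander and I.~Reiten,
\emph{On a theorem of E.~Green on the dual of the transpose},
in: Representations of finite-dimensional algebras, CMS Conf. Proc. 11, Amer. Math. Soc., 1991, 53--65.

\bibitem[Bal17]{Balan}
A.~Balan,
\emph{On Hopf adjunctions, Hopf monads and Frobenius-type properties},
Appl. Categ. Structures 25 (2017); arXiv:1411.2236.

\bibitem[BDS16]{BDS}
P.~Balmer, I.~Dell'Ambrogio and B.~Sanders,
\emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism},
Compos. Math. 152 (2016); arXiv:1501.01999.

\bibitem[BGR21]{BGR}
J.~Berger, A.~M.~Gainutdinov and I.~Runkel,
\emph{Monadic cointegrals and applications to quasi-Hopf algebras},
J. Pure Appl. Algebra 225 (2021); arXiv:2003.13307.

\bibitem[BLV11]{BLV}
A.~Brugui\`eres, S.~Lack and A.~Virelizier,
\emph{Hopf monads on monoidal categories},
Adv. Math. 227 (2011), 745--800.

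\bibitem[BV07]{BV-monad}
A.~Brugui\`eres and A.~Virelizier,
\emph{Hopf monads},
Adv. Math. 215 (2007), 679--733.

\bibitem[BV12]{BV-double}
A.~Brugui\`eres and A.~Virelizier,
\emph{Quantum double of Hopf monads and categorical centers},
Trans. Amer. Math. Soc. 364 (2012), 1225--1279.

\bibitem[DS07]{DS}
B.~Day and R.~Street,
\emph{Centres of monoidal categories of functors},
Contemp. Math. 431 (2007), 187--202.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{Tensor categories},
Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO04]{ENO}
P.~Etingof, D.~Nikshych and V.~Ostrik,
\emph{An analogue of Radford's $S^4$ formula for finite tensor categories},
Int. Math. Res. Not. 2004, no.~54, 2915--2933.

\bibitem[FHM03]{FHM}
H.~Fausk, P.~Hu and J.~P.~May,
\emph{Isomorphisms between left and right adjoints},
Theory Appl. Categ. 11 (2003), 107--131.

\bibitem[JY25]{JY}
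D.~Jaklitsch and H.~Yadav,
\emph{$\otimes$-Frobenius functors and exact module categories},
arXiv:2501.16978.

\bibitem[LS69]{LS}
R.~G.~Larson and M.~E.~Sweedler,
\emph{An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. 91 (1969), 75--94.

\bibitem[Shi17a]{Sh-char}
K.~Shimizu,
\emph{The monoidal center and the character algebra},
J. Pure Appl. Algebra 221 (2017); arXiv:1504.01178.

\bibitem[Shi17b]{Sh-uni}
K.~Shimizu,
\emph{On unimodular finite tensor categories},
Int. Math. Res. Not. 2017; arXiv:1402.3482.

\bibitem[Shi17c]{Sh-rel}
K.~Shimizu,
\emph{The relative modular object and Frobenius extensions of finite Hopf algebras},
J. Algebra 471 (2017); arXiv:1412.0211.

\bibitem[Shi19]{Sh-int}
K.~Shimizu,
\emph{Integrals for finite tensor categories},
Algebr. Represent. Theory 22 (2019); arXiv:1702.02425.

\end{thebibliography}

\end{document}
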